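\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation by tracial algebras of type I]{Every finite von Neumann algebra is approximately of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an increasing sequence of $*$-algebras of matrices over polynomial rings such that every finite von Neumann algebra with separable predual is the algebra of bounded elements in the completion of their union, for a suitable positive trace. We determine exactly how unbounded the approximating elements have to be. If their $p$-norms may grow like $m_p$ and $\sum 1/m_p<\infty$, then all these von Neumann algebras are reached. If $\sum 1/m_p=\infty$, then one obtains precisely the hyperfinite algebras, or precisely the Connes embeddable ones if ultraproducts are allowed. We also answer a question of Netzer and Thom: Minkowski's inequality holds in all tracial $*$-algebras, but H\"older's inequality does not.
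\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finite von Neumann algebra $M$ can be close to matrices in two ways. In the strong sense, which goes back to Murray and von Neumann \cite{mvn}, it is generated by an increasing sequence of finite dimensional subalgebras. Such an algebra is called \emph{hyperfinite}, and by a theorem of Connes \cite{connes} this happens exactly if $M$ is injective. In the weak sense, $M$ embeds into a tracial ultraproduct of matrix algebras and is called \emph{Connes embeddable}. Free group factors satisfy the second condition and not the first. Ji, Natarajan, Vidick, Wright and Yuen \cite{mip} showed that the second one can fail as well, and Alekseev, Liu and Thom \cite{alt} recently showed that it can fail for group von Neumann algebras.

Netzer and Thom \cite{nt} discovered that weak approximation is always possible if boundedness is given up. They worked with \emph{tracial $*$-algebras}, that is, with arbitrary complex $*$-algebras carrying a positive trace. Such an algebra is of \emph{type I} if it satisfies the standard polynomial identity of some matrix algebra. They proved that every finite von Neumann algebra with separable predual embeds into a metric ultraproduct of tracial $*$-algebras of type I. According to their account, the result came from an attempt to prove Connes' embedding conjecture, in which boundedness was the missing point.

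This leaves two questions. The first is whether the strong form of approximation is possible too. An ultraproduct embedding only matches moments, and does not put any algebra of type I near $M$. The second is how much boundedness has to be given up. The traces in \cite{nt} are found by a convexity argument, with no bound on their high moments. We answer both questions. The following is our answer to the first (Theorem \ref{main}). Completions are taken with respect to the norms $\|a\|_p=\tau((a^*a)^{p/2})^{1/p}$, for all even $p$.

\begin{theorem*}
There is an increasing sequence of finitely generated $*$-algebras $A_n\subset M_{k_n}(\C[t_1,\dots,t_n])$ with the following property. For every finite von Neumann algebra $(M,\tau)$ with separable predual, $A=\bigcup_n A_n$ carries a faithful positive trace such that $(M,\tau)$ is the algebra of bounded elements in the completion of $A$.
\end{theorem*}

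So free group factors, factors with property (T) and the counterexamples to Connes' conjecture all come from one inductive limit of algebras of type I. Only the trace depends on $M$.

To state the answer to the second question, call a nondecreasing unbounded sequence $m=(m_p)_{p\geq1}$ of positive numbers a \emph{weight}, and put
$$\|a\|_{(m)}=\sup_{p\ {\rm even}}\|a\|_p/m_p .$$

\begin{definition*}
A tracial $*$-algebra has \emph{growth $m$} if it is generated by hermitian elements $a$ with $\|a\|_{(m)}<\infty$. A finite von Neumann algebra $(M,\tau)$ is called
\begin{enumerate}
\item \emph{$m$-hyperfinite}, if some tracial $*$-algebra containing $(M,\tau)$ has an increasing sequence of $*$-subalgebras of type I and growth $m$ whose union approximates every element of $M$ in $\|\cdot\|_{(m)}$;
\item \emph{$m$-embeddable}, if it has a trace-preserving embedding into a metric ultraproduct of a sequence of tracial $*$-algebras of type I and growth $m$.
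\end{enumerate}
\end{definition*}

One might expect these notions to give a scale of classes of von Neumann algebras. Instead there is a single jump, and it occurs at the Denjoy--Carleman condition (Theorems \ref{above} and \ref{below}).

\begin{theorem*}
Let $m$ be a weight and $(M,\tau)$ a finite von Neumann algebra with separable predual.
\begin{enumerate}
\item If $\sum_p 1/m_p<\infty$, then $M$ is $m$-hyperfinite and $m$-embeddable.
\item If $\sum_p 1/m_p=\infty$, then $M$ is $m$-hyperfinite if and only if it is hyperfinite, and $m$-embeddable if and only if it is Connes embeddable.
\end{enumerate}
\end{theorem*}

For instance, the embedding theorem of \cite{nt} with growth $p\log (p+1)$ would be Connes' conjecture, and is false. With growth $p(\log (p+1))^{1+\varepsilon}$ it is true, even in the strong form.

Netzer and Thom also left open whether the classical inequalities of Minkowski and H\"older hold in tracial $*$-algebras. They proved substitutes in which the exponent grows doubly exponentially and exponentially, respectively. We show that Minkowski's inequality always holds, as does $\|ab\|_p\leq\|a\|_{2p}\|b\|_{2p}$. On the other hand $\|ab\|_6\leq C\|a\|_8\|b\|_{24}$ fails for every constant $C$ (Theorems \ref{mink} and \ref{holder}).

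Our construction combines two classical facts. Unitary labels on the edges of a tree can be removed by a diagonal conjugation, as in Fell's absorption principle. And for an indeterminate measure on the line, the $L^2$-norm of a polynomial controls all of its coefficients; see \cite{akh,bci}. The first fact yields matrix algebras from which words of bounded length in elements of $M$ can be read off. The second shows that the error caused by longer words is too small to destroy positivity. Part (2) of the second theorem rests on Nussbaum's work on quasi-analytic vectors \cite{nuss}. The closest earlier result there is due to Klep, Scheiderer and Vol\v{c}i\v{c} \cite[Theorem A]{ksv}, who represent traces with $\|a\|_p=O(p)$ on the generators by affiliated operators.

Unlike the results of \cite{nt}, our embedding theorems concern von Neumann algebras only. We do not know whether every countably generated tracial $*$-algebra with a faithful trace admits an approximation in the strong sense.

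\section{Preliminaries}

\subsection{Tracial $*$-algebras}

All algebras and inclusions are unital, and a finite von Neumann algebra always comes with a faithful normal tracial state. We use the terminology of \cite{nt}. A \emph{tracial $*$-algebra} is a complex $*$-algebra $A$ with a linear functional $\tau$ that vanishes on commutators and satisfies $\tau(1)=1$ and $\tau(a^*a)\geq0$. It is \emph{trace-reduced} if $\tau$ is faithful. This can always be arranged by dividing out the ideal $\{a\mid\|a\|_2=0\}$. An element is \emph{bounded} if $\|a\|_\infty:=\sup_p\|a\|_p<\infty$. The algebra is of \emph{type} I$_{\leq k}$ if it satisfies the standard identity
$$\sum_{\pi\in S_{2k}}{\rm sgn}(\pi)\,X_{\pi(1)}\cdots X_{\pi(2k)}=0,$$
and of \emph{type} I if this holds for some $k$. By the Amitsur--Levitzki theorem, the identity holds for $k\times k$-matrices over any commutative ring and fails in $M_{k+1}(\C)$.

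The $p$-norms turn a trace-reduced tracial $*$-algebra $A$ into a metrizable topological $*$-algebra. Its completion $\overline A$ is again a trace-reduced tracial $*$-algebra \cite[Section 2.2]{nt}. Fix a non-principal ultrafilter $\omega$ on $\N$. Given tracial $*$-algebras $(A_n,\tau_n)$, the sequences $(a_n)$ with $\sup_n\|a_n\|_p<\infty$ for every even $p$ form a $*$-algebra with trace $\lim_\omega\tau_n(a_n)$. Its trace-reduced quotient is the \emph{metric ultraproduct} $\prod_{n\to\omega}(A_n,\tau_n)$.

If $\varphi$ is a positive functional with $\varphi(1)\leq1$, then repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{jensen}
\varphi(a^*a)^p\leq\varphi((a^*a)^p)\qquad\text{for } p=2,4,8,\dots
\end{equation}

\begin{lemma}\label{bounded}
If $b$ is bounded, then $\|by\|_2\leq\|b\|_\infty\|y\|_2$ and $\|yb\|_2\leq\|b\|_\infty\|y\|_2$ for all $y$.
\end{lemma}
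\begin{proof}
Let $\|y\|_2\leq1$ and apply \eqref{jensen} to $\varphi=\tau(y^*\cdot y)$. We get
$$\|by\|_2^{2p}\leq\tau((b^*b)^pyy^*)\leq\|b\|_{4p}^{2p}\|y\|_4^2 .$$
Take roots and let $p\to\infty$. The second inequality follows by taking adjoints.
\end{proof}

\begin{remark}\label{interp}
In a finite von Neumann algebra we have $\|x\|_p\leq\|x\|_2^{2/p}\|x\|_\infty^{1-2/p}$. Since weights tend to infinity, a norm bounded sequence that converges in $\|\cdot\|_2$ converges in $\|\cdot\|_{(m)}$ for every weight $m$.
\end{remark}

\subsection{An indeterminate measure}

The next two lemmas belong to the classical theory of the indeterminate moment problem, and essentially go back to M.\ Riesz; compare \cite{akh,bci}. We include direct proofs.

\begin{lemma}\label{measure}
Let $m$ be a weight with $\sum_p1/m_p<\infty$. There are a probability measure $\mu$ on $\R$ with a positive density, a constant $C_0$, and a function $\Lambda\colon[1,\infty)\to[1,\infty)$ with $\log\Lambda(r)=o(r)$, such that:
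\begin{enumerate}
\item $\int t^p\,d\mu\leq(C_0m_p)^p$ for all even $p\geq 2$.
\item For every polynomial $f=\sum_df_dt^d$ with coefficients in a Hilbert space, all $d$ and all $r\geq1$,
$$\|f_d\|\leq\Lambda(r)\,r^{-d}\Big(\int\|f(t)\|^2\,d\mu(t)\Big)^{1/2}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The product $G(z)=\prod_{j\geq1}(1-iz/m_j)$ is an entire function, and $|G(t)|^2=\prod_j(1+t^2/m_j^2)$ for real $t$. Put $d\mu=Z^{-1}|G(t)|^{-2}dt$, where $Z$ normalizes the mass. For $p=2l$ we have
$$t^p|G(t)|^{-2}\leq\frac{(m_2\cdots m_{l+1})^2}{1+t^2/m_1^2}\leq\frac{m_p^p}{1+t^2/m_1^2},$$
which proves (1).

In (2) we may pair with a unit vector, so assume that $f$ is scalar and $\int|f|^2d\mu=1$. In the closed upper half plane the $j$-th factor of $G$ has modulus at least $\max\{1,|z|/m_j\}$. Hence $f/G$ is holomorphic and $O(1/|z|)$ there. For ${\rm Im}\,z>0$, Cauchy's formula on the real line and the Cauchy--Schwarz inequality give
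$$|f(z)|\leq|G(z)|\Big(\frac{Z}{4\pi\,{\rm Im}\,z}\Big)^{1/2}.$$
The same applies to $\overline{f(\bar z)}$. So for $r\geq1$,
$$|f(re^{i\vartheta})|\leq\Big(\frac{Z}{4\pi|\sin\vartheta|}\Big)^{1/2}\prod_j(1+r/m_j).$$
The right hand side is integrable in $\vartheta$. Cauchy's formula for $f_d$ now yields (2), with $\Lambda(r)$ a constant multiple of $\prod_j(1+r/m_j)$. Finally, $\sum_jr^{-1}\log(1+r/m_j)\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{liouville}
Let $\mu$ be as in Lemma \ref{measure} and let $H$ be a Hilbert space. Suppose that $H$-valued polynomials $f^{(k)}$ in $l$ variables converge in $L^2(\mu^l;H)$ to an essentially bounded function $\beta$. Then $\beta$ is almost everywhere equal to the constant $\lim_kf^{(k)}(0)$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{measure} to one variable after the other. The coefficients of a polynomial $f$ then satisfy $\|f_\alpha\|\leq\Lambda(r)^lr^{-|\alpha|}\|f\|_{L^2}$, and therefore
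$$\|f(z)\|\leq(2\Lambda(r))^l\,\|f\|_{L^2}\qquad\text{if }\max_i|z_i|\leq r/2 .$$
So the $f^{(k)}$ converge locally uniformly on $\C^l$ to an entire function of exponential type zero. It agrees with $\beta$ almost everywhere, and is thus bounded on $\R^l$. A scalar entire function of one variable which has exponential type zero and is bounded on $\R$ is constant, by the Phragm\'en--Lindel\"of principle \cite[Section 6.2]{boas}. Apply this to each scalar component and each variable, keeping the other variables real.
\end{proof}

\subsection{Carleman's condition}

For a finite von Neumann algebra $N$ let $L^{\infty-}(N)=\bigcap_{p<\infty}L^p(N)$. This is a tracial $*$-algebra. It lies in the algebra of operators affiliated with $N$, which is a Hausdorff topological algebra for convergence in measure \cite{nelson}.

We need the following theorem of Nussbaum \cite{nuss}; see also \cite[Section 7.4]{schm}. Let $T_1,T_2$ be commuting symmetric operators on a dense invariant subspace $D$ of a Hilbert space, with $\sum_n\|T_i^n\xi\|^{-1/n}=\infty$ for all $\xi\in D$ and $i=1,2$. Then their closures are self-adjoint and have commuting spectral projections. For finitely many generators with $\|a\|_p=O(p)$, the first claim of the next result is \cite[Theorem A(b)]{ksv}.

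\begin{proposition}\label{carleman}
Let $B$ be a trace-reduced tracial $*$-algebra, generated by a set $S$ of hermitian elements $a$ with $\sum_{p\ {\rm even}}1/\|a\|_p=\infty$. Then $B$ has a trace-preserving embedding into $L^{\infty-}(N)$ for some finite von Neumann algebra $N$. If $S_0\subset S$ generates an algebra of type I, then the spectral projections of the elements of $S_0$ generate a von Neumann subalgebra of type I.
\end{proposition}
\begin{proof}
Let $H$ be the completion of $B$ in $\|\cdot\|_2$, and write $\Omega$ for the vector $1$. For $a\in S$ and $\xi\in B$, the Cauchy--Schwarz inequality bounds both $\|a^n\xi\|_2$ and $\|\xi a^n\|_2$ by $\|a\|_{4n}^n\|\xi\|_4$. The moments of $a$ are those of a probability measure, by Hamburger's theorem. So $\|a\|_p$ increases with $p$, and $\sum_n1/\|a\|_{4n}=\infty$. By Nussbaum's theorem, the closures $L_a$ and $R_b$ of left and right multiplication by $a,b\in S$ are self-adjoint and commute strongly.

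Let $N$ be generated by the spectral projections of all $L_a$. The projection onto $\overline{N\Omega}$ commutes with each $L_a$, so $B\cap\overline{N\Omega}$ is a left ideal containing $1$. Thus $\Omega$ is cyclic for $N$. The same argument on the right shows that it is cyclic for $N'$, and hence separating for $N$. Since $L_a\Omega=R_a\Omega$, the joint spectral measure of $(L_a,R_a)$ at $\Omega$ is carried by the diagonal. For $x\in N$ and a bounded real Borel function $g$ we get
$$\langle\Omega,xg(L_a)\Omega\rangle=\langle\Omega,xg(R_a)\Omega\rangle=\langle g(R_a)\Omega,x\Omega\rangle=\langle\Omega,g(L_a)x\Omega\rangle .$$
So $\Omega$ defines a faithful normal trace on $N$, and $H=L^2(N)$. Each $L_a$ is affiliated with $N$ and has $\Omega$ in the domain of all its powers, so $L_a\in L^{\infty-}(N)$. Affiliated operators act on $L^2(N)$ by left multiplication. Hence the vector $a_1\cdots a_j\in B$ is the element $L_{a_1}\cdots L_{a_j}$ of $L^{\infty-}(N)$, for $a_i\in S$. This gives the embedding.

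Let $C$ be the closure in measure of the algebra generated by $S_0$. It is an algebra and satisfies the same standard identity. By Carleman's theorem the distribution of $a\in S_0$ is determinate, so polynomials are dense in its $L^2$-space \cite{akh}. Thus $C$ contains the spectral projections of $a$. It then contains the von Neumann algebra $Q$ generated by all these projections, since the algebra they generate is $\|\cdot\|_2$-dense in $Q$. So $Q$ does not contain arbitrarily large matrix algebras, and is of type I.
\end{proof}

\section{The main theorems}

\subsection{The inequalities of Minkowski and H\"older}

The proof of (1) below uses the sum of squares representation for the Hessian of a convex polynomial, as in \cite{kmn}. The proof of (2) is the chessboard argument from statistical mechanics \cite{fils}. For a related commutative inequality see \cite[Lemma 2.2]{kmv}.

\begin{theorem}\label{mink}
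In every tracial $*$-algebra and for every even $p$ we have
\begin{enumerate}
\item $\|a+b\|_p\leq\|a\|_p+\|b\|_p$,
\item $|\tau(a_1\cdots a_p)|\leq\|a_1\|_p\cdots\|a_p\|_p$.
\end{enumerate}
In particular $\|ab\|_p\leq\|a\|_{2p}\|b\|_{2p}$, and $\|\cdot\|_{(m)}$ satisfies the triangle inequality.
\end{theorem}
\begin{proof}
(1) Passing from $a$ to $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$ preserves the $p$-norms, so it is enough to treat hermitian elements. Let $a,h$ be hermitian, and let $L,R$ be left and right multiplication by $a$. These operators commute and are symmetric for $\langle u,v\rangle=\tau(u^*v)$. The binary form
$$\sum_{i+j=p-2}X^iY^j=\frac{X^{p-1}-Y^{p-1}}{X-Y}$$
is nonnegative on $\R^2$, so it equals $g_1^2+g_2^2$ with real polynomials $g_1,g_2$. Therefore
$$\frac{d^2}{ds^2}\Big|_{s=0}\tau((a+sh)^p)=p\sum_{i+j=p-2}\langle h,L^iR^jh\rangle=p\sum_{\nu=1}^2\|g_\nu(L,R)h\|_2^2\geq0 .$$
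So $a\mapsto\tau(a^p)$ is convex on the hermitian elements. Its sublevel sets are convex, and (1) follows by homogeneity.

(2) After dividing $a_i$ by $\|a_i\|_p+\varepsilon$, we may assume $\|a_i\|_p\leq1$. Let $K$ be the maximum of $|\tau(w)|$ over all words $w$ of length $p$ in the $a_i$ and $a_i^*$. We have to show $K\leq1$, and may assume $K>0$. Cyclic rotations of a maximizing word are maximizing. If $uv$ is maximizing and $u,v$ have length $p/2$, then $K^2\leq\tau(uu^*)\tau(v^*v)$ shows that $uu^*$ is maximizing too.

Call a word alternating if each letter is the adjoint of the previous one. Suppose that a maximizing word has an alternating subword of length $l\leq p/2$. Rotate this subword to the end of $u$. Then $uu^*$ has an alternating subword of length $2l$. Starting from $l=1$, we arrive at a maximizing word which is alternating. So $K=\|a_i\|_p^p\leq1$ for some $i$.

The inequality for $\|ab\|_p$ is (2), applied to the $2p$ letters of $(b^*a^*ab)^{p/2}$.
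\end{proof}

Since $\frac16=\frac18+\frac1{24}$, the next result shows that H\"older's inequality with unequal exponents does not extend, not even up to a constant.

\begin{theorem}\label{holder}
For every $C>0$ there are elements $a,b$ of a trace-reduced tracial $*$-algebra with $\|ab\|_6>C\|a\|_8\|b\|_{24}$.
\end{theorem}
\begin{proof}
Grade the free $*$-algebra on $a,b$ by giving $a,a^*$ degree $3$ and $b,b^*$ degree $1$. Let $\rho$ be a faithful positive trace on it, for example a convex combination of the traces at all pairs of contractive matrices with entries in $\mathbb Q(i)$. Let $\rho_d$ agree with $\rho$ in degree $d$ and vanish in all other degrees. Put
$$v=abb^*a^*ab,\qquad w=v^*v=(b^*a^*ab)^3 .$$
Let $\chi$ be the linear functional which is $1$ on the cyclic rotations of $w$ and $0$ on all other words. The functionals $\rho_d$ and $\chi$ are hermitian and vanish on commutators.

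Write the cyclic word $(a^*abb^*)^3$ on a circle of length $24$, each letter occupying an arc as long as its degree. The letters end at the positions congruent to $0,3,6,7$ modulo $8$. Two such positions can be antipodal only if they are congruent to $3$ and $7$, and then the two half circles read $v$ and $v^*$. So for words $u,u'$ of degree at most $12$ we have $\chi(u^*u')=0$ unless $u=u'\in\{v,v^*\}$. Hence $\chi(f^*f)\geq0$ if $f$ has degree at most $12$.

For $\lambda>0$ put $\tau_{12}=\sum_{d\leq24}\rho_d+\lambda\chi$. The form $\tau_{12}(f^*f)$ is positive definite in degrees at most $12$. For $e>12$ put $\tau_e=\tau_{e-1}+R_e\rho_{2e}$. If $f$ has degree at most $e$ and $f_e$ is its part of degree $e$, then
$$\tau_e(f^*f)=\tau_{e-1}(f^*f)+R_e\,\rho(f_e^*f_e).$$
The space of these $f$ is finite dimensional, so by induction this form is positive definite once $R_e$ is large enough. The sequence $(\tau_e)$ is eventually constant on every element, and its limit is a faithful positive trace. For this trace $\|a\|_8$ and $\|b\|_{24}$ are the same as for $\rho$, whereas $\|ab\|_6^6=\rho(w)+\lambda$.
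\end{proof}

\subsection{A sequence of algebras of type I}\label{secalg}

For the rest of this section we fix a weight $m$ with $\sum_p1/m_p<\infty$, and $\mu,C_0,\Lambda$ as in Lemma \ref{measure}.

We define some numerical data by recursion, starting from $k_0=D_0=1$. For $n\geq1$ put
$$J_n=\{1,\dots,k_{n-1}\}^2\times\{1,2,3,4\},\qquad\lambda_n=\frac{2^{-n}}{|J_n|},\qquad C_n=\frac{|J_n|+1}{\lambda_n}.$$
Choose an integer $q_n\geq n$ so large that
\begin{equation}\label{choice}
D_{n-1}\,\Lambda(2C_n^2)^2\,q_n^2\,2^{-q_n}\leq2^{-n-2}.
\end{equation}
Let $W_n$ be the set of words of length at most $q_n$ in the alphabet $J_n$. We view it as a tree with root $\emptyset$, in which $w$ is joined to the words $wj$. Finally put
$$k_n=k_{n-1}|W_n|,\qquad D_n=D_{n-1}(q_n+1)^2C_n^{2q_n}\Lambda(1)^2 .$$

Identify $M_{k_n}(\C)$ with $M_{k_{n-1}}(\C)\otimes M_{W_n}(\C)$, so that these matrix algebras form an increasing sequence. For $j=(\alpha,\beta,\nu)\in J_n$ let $a_j=\frac12e_{\alpha\beta}\in M_{k_{n-1}}(\C)$, and set
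$$z_n=\lambda_n\sum_{j\in J_n}\ \sum_{|w|<q_n}\big(a_j\otimes e_{w,wj}+a_j^*\otimes e_{wj,w}\big)\in M_{k_n}(\C).$$
For fixed $j$ the matrix $\sum_we_{w,wj}$ is a partial isometry. So $z_n$ is hermitian of norm at most $2^{-n}$. Let $t_1,t_2,\dots$ be central hermitian variables.

\begin{definition}\label{defA}
Let $A_n\subset M_{k_n}(\C[t_1,\dots,t_n])$ be the $*$-algebra generated by $t_1z_1,\dots,t_nz_n$, and let $A=\bigcup_nA_n$.
\end{definition}

No von Neumann algebra has entered so far. Now let $(M,\tau)$ be a finite von Neumann algebra with separable predual. Choose hermitian contractions $x_1,x_2,\ldots\in M$ such that every hermitian contraction is the $\|\cdot\|_2$-limit of a subsequence. Put $N_n=M\otimes M_{k_n}(\C)$, with normalized trace $\tau$. Thus $N_0=M$, and an element $g\in N_n$ is a matrix $(g_{w,w'})_{w,w'\in W_n}$ over $N_{n-1}$. For $0\leq d\leq q_n$ define
$$\kappa_{n,d}\colon N_n\to N_{n-1},\qquad\kappa_{n,d}(g)=\lambda_n^{-d}\sum_{|w|=d}g_{\emptyset,w}.$$
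We have $\|g\|_2^2=|W_n|^{-1}\sum\|g_{w,w'}\|_2^2$ and $|W_n|\leq(|J_n|+1)^{q_n}$. Therefore
\begin{equation}\label{kappanorm}
\|\kappa_{n,d}(g)\|_2\leq\lambda_n^{-q_n}|W_n|\,\|g\|_2\leq C_n^{q_n}\|g\|_2 .
\end{equation}

\begin{proposition}\label{tree}
There are unital $*$-homomorphisms $\theta_n\colon M_{k_n}(\C)\to N_n$, each extending the previous one, such that $y_n=\theta_n(z_n)$ satisfies
\begin{equation}\label{read}
\kappa_{n,d}(b_0y_nb_1\cdots y_nb_d)=b_0x_nb_1\cdots x_nb_d
\end{equation}
for all $d\leq q_n$ and $b_0,\dots,b_d\in N_{n-1}$.
\end{proposition}
\begin{proof}
There is only one choice for $\theta_0$. Suppose that $\theta=\theta_{n-1}$ is given, and let $F$ be its image. We have
$$x_n=\sum_{\alpha,\beta}\theta(e_{\alpha\beta})\,x_{\alpha\beta},\qquad\text{where }x_{\alpha\beta}=\sum_i\theta(e_{i\alpha})\,x_n\,\theta(e_{\beta i}).$$
Each $x_{\alpha\beta}$ is a contraction in $F'\cap N_{n-1}$, and hence half the sum of four unitaries from this algebra. So there are unitaries $v_j\in F'\cap N_{n-1}$, for $j\in J_n$, such that the elements $u_j=\theta(a_j)v_j$ add up to $x_n$.

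For $w=j_1\cdots j_d$ write $v_w=v_{j_1}\cdots v_{j_d}$, and let $V=\sum_{w\in W_n}v_w\otimes e_{w,w}$. Define
$$\theta_n(b\otimes e)=V^*(\theta(b)\otimes e)V .$$
The unitary $V$ commutes with $F\otimes1$, so $\theta_n$ extends $\theta$. Since $v_w^*v_{wj}=v_j$, we find
$$y_n=\lambda_n\sum_{j\in J_n}\ \sum_{|w|<q_n}\big(u_j\otimes e_{w,wj}+u_j^*\otimes e_{wj,w}\big).$$
There is only one walk with $d$ steps from the root to $w=j_1\cdots j_d$. So the $(\emptyset,w)$-entry of $b_0y_nb_1\cdots y_nb_d$ is $\lambda_n^d\,b_0u_{j_1}b_1\cdots u_{j_d}b_d$. Summing over $w$ proves \eqref{read}.
\end{proof}

Put $P_n=N_n[t_1,\dots,t_n]$ and $Y_n=t_ny_n$. Let $B_n\subset P_n$ be the $*$-algebra generated by $M$ and $Y_1,\dots,Y_n$, and write $P=\bigcup_nP_n$ and $B=\bigcup_nB_n$. Applied to coefficients, the maps $\theta_n$ identify $A_n$ with the subalgebra of $B_n$ generated by $Y_1,\dots,Y_n$. We make this identification, so that $B$ is generated by $M$ and $A$.

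\subsection{Construction of the traces}

We look for a trace on $B$ for which $Y_n$ is close to $x_n$. In general no homomorphism sends every $Y_n$ to $x_n$, since the $Y_n$ satisfy polynomial identities. But Proposition \ref{tree} provides a truncated substitution.

Write $f\in P_n$ as $\sum_df_dt_n^d$ with $f_d\in N_n[t_1,\dots,t_{n-1}]$. Let $\kappa_{n,d}$ act on coefficients, and define
$$K_n\colon P_n\to P_{n-1},\qquad K_nf=\sum_{d\leq q_n}\kappa_{n,d}(f_d).$$
This map is the identity on $P_{n-1}$. For $b_i\in B_{n-1}$ it sends $b_0Y_nb_1\cdots Y_nb_d$ to $b_0x_nb_1\cdots x_nb_d$ if $d\leq q_n$, and to zero otherwise. These monomials span $B_n$. So for $f,g\in B_n$ we have $\kappa_{n,d}(f_d)\in B_{n-1}$ and $\kappa_{n,d}(f_d^*)=\kappa_{n,d}(f_d)^*$, as well as
\begin{equation}\label{product}
K_n(gf)=\sum_{d+d'\leq q_n}\kappa_{n,d}(g_d)\,\kappa_{n,d'}(f_{d'}).
\end{equation}
In particular, $K_n$ maps a commutator in $B_n$ to a sum of commutators in $B_{n-1}$.

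Define $\Phi_i\colon P\to P_i$ by $\Phi_if=K_{i+1}\cdots K_nf$ for $f\in P_n$ and $n\geq i$. This does not depend on $n$. The map $\Phi_i$ fixes $P_i$, sends $B$ to $B_i$, and sends commutators in $B$ to sums of commutators.

For $l\geq0$ and $\xi\in\R^l$ we have a positive trace on $P$,
$$\gamma_\xi(f)=\int\tau\big(f(\xi,t_{l+1},t_{l+2},\dots)\big)\,d\mu(t_{l+1})\,d\mu(t_{l+2})\cdots,$$
and we write $|f|_\xi=\gamma_\xi(f^*f)^{1/2}$. For $l=0$ we omit the index. The trace $\gamma$ is faithful, and $|f|^2=\int|f|_\xi^2\,d\mu^l(\xi)$ for every $l$. If $l<n$, then \eqref{kappanorm} and Lemma \ref{measure}, used in the variable $t_n$, give
\begin{equation}\label{coef}
|\kappa_{n,d}(f_d)|_\xi\leq C_n^{q_n}\Lambda(r)\,r^{-d}\,|f|_\xi\qquad(f\in P_n,\ d\leq q_n,\ r\geq1).
\end{equation}
Here $r$ is at our disposal, and this makes $K_n$ almost multiplicative.

\begin{lemma}\label{defect}
Let $l\leq i\leq n$, $\xi\in\R^l$ and $f,g\in B_n$. Then:
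\begin{enumerate}
\item $|\gamma_\xi\Phi_i(g^*f)|\leq D_n|g|_\xi|f|_\xi$.
\item If $i<n$, then $\big|\gamma_\xi\Phi_i(f^*f)-\gamma_\xi\Phi_i\big((K_nf)^*K_nf\big)\big|\leq2^{-n-2}|f|_\xi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=i$, claim (1) follows from the Cauchy--Schwarz inequality, as $D_n\geq1$. For $n>i$ we have $\Phi_i=\Phi_iK_n$ on $B_n$. Expand $K_n(g^*f)$ by \eqref{product}. There are at most $(q_n+1)^2$ terms. By induction and \eqref{coef} with $r=1$, each contributes at most $D_{n-1}C_n^{2q_n}\Lambda(1)^2|g|_\xi|f|_\xi$. This proves (1).

Again by \eqref{product},
$$(K_nf)^*K_nf-K_n(f^*f)=\sum_{d,d'\leq q_n<d+d'}\kappa_{n,d}(f_d)^*\,\kappa_{n,d'}(f_{d'}).$$
This sum has at most $q_n^2$ terms. Apply (1) in $B_{n-1}$ to each of them, and then \eqref{coef} with $r=2C_n^2$. The left hand side of (2) is then at most
$$q_n^2\,D_{n-1}\,C_n^{2q_n}\Lambda(2C_n^2)^2\,(2C_n^2)^{-q_n}\,|f|_\xi^2 ,$$
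and \eqref{choice} completes the proof.
\end{proof}

The functionals $\gamma_\xi\Phi_i$ vanish on commutators in $B$, but need not be positive. We show that a weighted sum of them is positive, because the defect of each term is absorbed by the later ones. Put $c_i=2^{-i-1}$ and define
$$\sigma_\xi=\sum_{i\geq l}c_i\,\gamma_\xi\Phi_i\colon B\to\C\qquad(\xi\in\R^l).$$
The series converges at each $f$, since $\Phi_if=f$ for large $i$. Note that $\sigma_\xi(1)=2^{-l}$. For $l=0$ we write $\sigma$.

\begin{theorem}\label{trace}
For all $l\geq0$, $\xi\in\R^l$ and $f\in B$ we have
\begin{equation}\label{equiv}
\frac12\sum_{i\geq l}c_i|\Phi_if|_\xi^2\ \leq\ \sigma_\xi(f^*f)\ \leq\ \frac32\sum_{i\geq l}c_i|\Phi_if|_\xi^2 .
\end{equation}
In particular, $\sigma$ is a faithful positive trace on $B$ which extends the trace of $M$.
\end{theorem}
\begin{proof}
Fix $i\geq l$ and consider the real numbers $\gamma_\xi\Phi_i\big((\Phi_nf)^*\Phi_nf\big)$ for $n\geq i$. The first is $|\Phi_if|_\xi^2$, and for large $n$ they equal $\gamma_\xi\Phi_i(f^*f)$. Since $\Phi_{n-1}f=K_n\Phi_nf$, Lemma \ref{defect} bounds their successive differences. We get
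$$\big|\gamma_\xi\Phi_i(f^*f)-|\Phi_if|_\xi^2\big|\leq\sum_{n>i}2^{-n-2}|\Phi_nf|_\xi^2\leq\frac12\sum_{n\geq l}c_n|\Phi_nf|_\xi^2 .$$
Multiply by $c_i$ and sum over $i\geq l$. As $\sum c_i\leq1$, this proves \eqref{equiv}.

So $\sigma$ is positive. It is faithful because $\gamma$ is faithful and $\Phi_if=f$ for large $i$. It vanishes on commutators, and it extends $\tau$ because every $\Phi_i$ fixes $M$.
\end{proof}

From now on the $p$-norms on $B$ and the completion $\overline B$ refer to $\sigma$.

\begin{theorem}\label{approx}
The numbers $\|Y_n-x_n\|_{(m)}$ are finite and tend to zero. Consequently every $A_n$ has growth $m$, every element of $M$ is a $\|\cdot\|_{(m)}$-limit of elements of $A$, and $\overline A=\overline B$.
\end{theorem}
\begin{proof}
Let $p$ be even and $h=(Y_n-x_n)^p$. For $i\geq n$ we have $\Phi_ih=h$. Since $y_n$ has operator norm at most $2^{-n}$, Lemma \ref{measure} gives
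$$\gamma(h)\leq\int(1+2^{-n}|t|)^p\,d\mu(t)\leq(1+2^{-n}C_0m_p)^p .$$
For $i<n$ we have
$$\Phi_ih=K_nh=\sum_{d\leq\min\{p,q_n\}}(-1)^{p-d}\binom pd\,x_n^p .$$
This element of $M$ is zero if $p\leq q_n$, and has operator norm at most $2^p$ in any case. Using $\sum_{i\geq n}c_i=2^{-n}$ and $q_n\geq n$ we obtain
$$\frac{\|Y_n-x_n\|_p}{m_p}\leq\frac{2^{-n/p}}{m_p}+2^{-n}C_0+\frac2{m_n}.$$
The right hand side is bounded in $p$. It tends to zero uniformly in $p$, because $m_p\to\infty$.

By Remark \ref{interp} and Theorem \ref{mink}, every hermitian contraction in $M$ is therefore the $\|\cdot\|_{(m)}$-limit of a subsequence of $(Y_n)$. These contractions span $M$. So the closure of $A$ in $\overline B$ is a subalgebra containing $A$ and $M$, and hence equals $\overline B$.
\end{proof}

\subsection{Bounded elements}

It remains to see that completing $B$ creates no new bounded elements. This is where the traces $\sigma_\xi$ with $l>0$ are needed.

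\begin{theorem}\label{nobounded}
Every bounded element of $\overline B$ belongs to $M$.
\end{theorem}
\begin{proof}
Let $b\in\overline B$ with $\|b\|_\infty\leq1$, and choose $f^{(k)}\in B$ converging to $b$. By \eqref{equiv}, the map $f\mapsto(\sqrt{c_l}\,\Phi_lf)_{l\geq0}$ from $(B,\|\cdot\|_2)$ to the Hilbert space $\bigoplus_lL^2(\mu^l;L^2(N_l))$ is bounded above and below. So the limits $\beta_l=\lim_k\Phi_lf^{(k)}$ exist, and for $x\in M$ we have
\begin{equation}\label{dist}
\|b-x\|_2^2\leq\frac32\sum_{l\geq0}c_l\int\|\beta_l(\xi)-x\|_2^2\,d\mu^l(\xi).
\end{equation}

We claim that $\beta_l$ is essentially bounded. Let $f\in B$ and $\xi\in\R^l$. Let $p\geq2$ be a power of two and put $h=(f^*f)^{p/2}$. Since $\Phi_lf$ only involves $t_1,\dots,t_l$, its value at $\xi$ has $2$-norm $|\Phi_lf|_\xi$. By \eqref{equiv} and \eqref{jensen},
$$\Big(\frac{c_l}2\,\|(\Phi_lf)(\xi)\|_2^2\Big)^p\leq\sigma_\xi(f^*f)^p\leq\sigma_\xi(h^*h)\leq\frac32\sum_{i\geq l}c_i|\Phi_ih|_\xi^2 .$$
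Integrate over $\xi$ and use \eqref{equiv} for $\sigma$. This gives
$$\int\Big(\frac{c_l}2\,\|(\Phi_lf)(\xi)\|_2^2\Big)^p\,d\mu^l(\xi)\leq3\,\sigma(h^*h)=3\,\|f\|_{2p}^{2p}.$$
Now put $f=f^{(k)}$ and apply Fatou's lemma along a subsequence which converges almost everywhere. We get $\int(\frac{c_l}2\|\beta_l\|_2^2)^p\,d\mu^l\leq3$ for all such $p$. So $\|\beta_l\|_2^2\leq2/c_l$ almost everywhere, as claimed.

By Lemma \ref{liouville}, $\beta_l$ is the constant $\lim_kg_k$, where $g_k=(\Phi_lf^{(k)})(0)$. All $Y_n$ vanish at the origin and $\Phi_lf^{(k)}\in B_l$, so $g_k\in M$. The map $\Phi_0$ fixes $M$, and it is bounded on $(P_l,|\cdot|)$ by \eqref{coef}. From $|\Phi_lf^{(k)}-g_k|\to0$ we thus get $\|\Phi_0f^{(k)}-g_k\|_2\to0$. Hence all $\beta_l$ are equal to the vector $\beta=\beta_0\in L^2(M)$, and \eqref{dist} becomes
$$\|b-x\|_2^2\leq\tfrac32\,\|\beta-x\|_2^2\qquad(x\in M).$$
Let $x$ tend to $\beta$ in $L^2(M)$. By Lemma \ref{bounded} we obtain $\|\beta y\|_2=\|by\|_2\leq\|y\|_2$ for every $y\in M$. This means that $\beta\in M$. Taking $x=\beta$ shows $b=\beta$.
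\end{proof}

\section{Embedding theorems}

We now collect the consequences for von Neumann algebras. Throughout, $(M,\tau)$ is a finite von Neumann algebra with separable predual.

\begin{theorem}\label{main}
Let $m$ be a weight with $\sum_p1/m_p<\infty$, and let $A=\bigcup_nA_n$ be the algebra from Definition \ref{defA}, which depends on $m$ only. For every $(M,\tau)$ there is a faithful positive trace $\sigma$ on $A$ such that:
\begin{enumerate}
\item each $A_n$ is of type ${\rm I}_{\leq k_n}$ and has growth $m$;
\item the bounded elements of $(\overline A,\sigma)$ form a tracial $*$-algebra isomorphic to $(M,\tau)$;
\item each bounded element is a $\|\cdot\|_{(m)}$-limit of elements of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Restrict the trace of Theorem \ref{trace} to $A$, and apply Theorems \ref{approx} and \ref{nobounded}.
\end{proof}

The next result recovers the embedding theorem of \cite{nt} for von Neumann algebras. The algebras and their traces are now nested, and the moments of the approximating elements are bounded uniformly.

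\begin{theorem}\label{above}
If $\sum_p1/m_p<\infty$, then every $(M,\tau)$ is $m$-hyperfinite and $m$-embeddable. More precisely, there is a trace-preserving embedding
$$(M,\tau)\hookrightarrow\prod_{n\to\omega}(A_n,\sigma)$$
under which each element has a representative $(a_n)$ with $\sup_n\|a_n\|_{(m)}<\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $M$ is $m$-hyperfinite. Since the $A_n$ increase, for $x\in M$ there are $a_n\in A_n$ for which the numbers $\|a_n-x\|_{(m)}$ are finite and tend to zero. Send $x$ to the class of $(a_n)$. Any other sequence in $\prod_nA_n$ which converges to $x$ in all $p$-norms has the same class. The algebraic operations and the trace of $\overline A$ are continuous, so this is a trace-preserving $*$-homomorphism. It is injective because $\tau$ is faithful.
\end{proof}

The summability condition cannot be weakened.

\begin{theorem}\label{below}
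Let $m$ be a weight with $\sum_p1/m_p=\infty$. Then:
\begin{enumerate}
\item $M$ is $m$-hyperfinite if and only if it is hyperfinite.
\item $M$ is $m$-embeddable if and only if it is Connes embeddable.
\end{enumerate}
\end{theorem}
\begin{proof}
Finite dimensional $C^*$-algebras have type I and growth $m$. Together with Remark \ref{interp}, applied to conditional expectations, this proves both ``if'' statements. For the converses we may assume that all algebras are trace-reduced. Since $m$ is nondecreasing, $\sum_{p\ {\rm even}}1/m_p=\infty$. So Proposition \ref{carleman} applies to hermitian elements of finite $\|\cdot\|_{(m)}$-norm.

(1) Let $F\subset M$ be finite and $\varepsilon>0$. In some tracial $*$-algebra containing $M$ there is a subalgebra $T$ of type I and growth $m$ which approximates $F$ up to $\varepsilon$ in $\|\cdot\|_2$. Apply Proposition \ref{carleman} to the algebra generated by $M$ and $T$. We obtain a finite von Neumann algebra $N\supset M$ and a von Neumann subalgebra $Q\subset N$ of type I with $T\subset L^2(Q)$. The conditional expectations in $N$ then satisfy
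$$\|x-E_ME_Q(x)\|_2\leq\|x-E_Q(x)\|_2\leq\varepsilon\qquad(x\in F).$$
So the identity of $M$ is a pointwise $\sigma$-weak limit of normal unital completely positive maps which factor through von Neumann algebras of type I. Those are semidiscrete, and hence so is $M$. By Connes' theorem, $M$ is hyperfinite; see \cite{connes} and \cite[Chapters XV and XVI]{tak}.

(2) Let $M\subset\prod_{n\to\omega}T_n$, where each $T_n$ has type I and growth $m$. By Proposition \ref{carleman} we have $T_n\subset L^{\infty-}(Q_n)$, with $Q_n$ a finite von Neumann algebra of type I. The metric ultraproduct of the algebras $L^{\infty-}(Q_n)$ contains both $M$ and the usual tracial ultraproduct $Q$ of the $Q_n$. Represent a hermitian contraction $x\in M$ by hermitian elements $a_n$, and put $a_n'=a_n1_{[-2,2]}(a_n)\in Q_n$. For every even $p$,
$$\lim_{n\to\omega}\|a_n-a_n'\|_2^2\leq2^{2-p}\lim_{n\to\omega}\|a_n\|_p^p\leq2^{2-p}.$$
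So $(a_n')$ also represents $x$, and $M\subset Q$. Every finite subset of $Q_n$ is $\|\cdot\|_2$-close to a finite dimensional subalgebra. Hence the joint moments of finitely many contractions in $M$ are limits of moments of contractive matrices, and $M$ is Connes embeddable.
\end{proof}

\begin{remark}
By \cite{mip} there is an $M$ which is not Connes embeddable. So for a weight $m$, each of the statements ``every $M$ is $m$-hyperfinite'' and ``every $M$ is $m$-embeddable'' is equivalent to $\sum_p1/m_p<\infty$. In particular, any growth which suffices to approximate $L(F_2)$ in the strong sense already suffices for all finite von Neumann algebras with separable predual.
\end{remark}

\end{document}
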